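\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Run}{\cR_{\mathrm{un}}}
\newcommand{\Rvan}{\cR_{\mathrm{van}}}
\newcommand{\Rea}{\cR_{\mathrm{ea}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\op}[2]{|#1\rangle\!\langle#2|}
\allowdisplaybreaks

\begin{document}

\title{Quantum Multiple Access Channel Simulation\\ at the Joint Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
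\maketitle

\begin{abstract}
We study the simulation of a quantum multiple access channel (MAC) whose inputs are entangled across the senders. For the identity channel this is distributed quantum compression, where the best general inner bound costs at least half the sum of the local entropies. We show that the local entropies need not be paid. For every input state and any number of senders, each sender can transmit at the rate of the \emph{joint} entropy, provided the senders share entanglement at an arbitrarily small rate. With no entanglement at all, the logarithm of the rank of the joint state suffices, and this bound is stable under perturbations. A new converse shows that the joint entropy rate is optimal to first order for all two-sender inputs near a pure state with full-rank marginals, and for a family of inputs with any number of senders. It follows that the fully quantum Slepian--Wolf region is suboptimal on an open set of states. It also follows that mutual independence is positive on an open set, which disproves a conjecture of Horodecki, Oppenheim and Winter (2009). The codes are based on shuffling blocks of the source and need no algebraic structure in the state.
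\end{abstract}

\section{Motivation}

How much noiseless communication does it take to replace a noisy channel? For one sender, the quantum reverse Shannon theorem gives the answer \cite{BDHSW,BCR}. In a multiple access channel (MAC) nobody sees the whole input, so nobody can run the channel and compress its output. With independent inputs one can instead factor the MAC through one auxiliary channel per sender. Kurri \emph{et al.} \cite{Kurri} found the classical iid cost region in this way. Nema, Sreekumar and Berta \cite{NSB} gave its one-shot form, extended it to MACs that start with a product measurement, and asked for a theory of fully quantum MACs.

The inputs of a quantum MAC can be entangled. Inner bounds for measurements on such inputs appear in \cite{AHP}. But the problem is open already for the identity channel, where it is called distributed quantum compression \cite{Ahn,mother}. Let $A=A_1\cdots A_N$ be the inputs and $R$ their purifying reference. A single sender holding all of $A$ needs $H(A)$ qubits per copy. For separate senders the best general inner bound is the fully quantum Slepian--Wolf region \cite{mother,AHS,CW}, whose sum rate is
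\begin{equation}\label{eq:fqsw}
\frac12\Big[\sum_{i=1}^N H(A_i)+H(A)\Big].
\end{equation}
This is optimal for separable states. For a noisy maximally entangled state, however, it does not even tend to zero with the noise, although a pure state costs nothing. State merging \cite{merging} attains $H(A)$, but only because it does not count classical communication.

Horodecki, Oppenheim and Winter \cite{HOW} identified the possible saving over \eqref{eq:fqsw} for two senders who each share entanglement with the receiver. It is the \emph{mutual independence} of the state, the rate of correlation that the senders can retain while decoupling from $R$. They suspected that it vanishes outside a set of measure zero. Then \eqref{eq:fqsw} would be optimal for almost every state, and the cost would jump at every entangled pure state. A generic optimality theorem in this spirit is known for classical-quantum sources \cite{KW}.

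We show that the opposite holds.
\begin{itemize}
\item Every MAC can be simulated on every input with $H(A)$ qubits per copy from each sender, using entanglement between the senders at an arbitrarily small rate (Theorem~\ref{thm:van}). Distributing a quantum source thus never raises its cost by more than a factor $N$, however large the local entropies are.
\item With no entanglement, the logarithm of the rank of the input suffices (Theorem~\ref{thm:un}). This is stable under perturbations (Corollary~\ref{cor:robust}), and so refutes the conjecture of \cite{HOW} (Corollary~\ref{cor:ind}).
\item The factor $N$ cannot be improved, even with unlimited entanglement. For two senders the optimal sum rate is $(2+o(1))H(A)$ near every pure state with full-rank marginals. The squashed entanglement outer bound of \cite{mother} never exceeds $\frac32H(A)$, by the lower bound on squashed entanglement in \cite{squashed}.
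\end{itemize}
These rates resemble those of K\"orner and Marton \cite{KM}, whose encoders each transmit at the entropy of the modular sum that the decoder wants. Their scheme needs a linear structure, and ours needs none. We do not determine the whole cost region, and we do not know whether the entanglement in Theorem~\ref{thm:van} can be removed completely.

{\bf Technical contributions:} A simulation succeeds if what the senders keep is decoupled from $R$. Random local unitaries achieve this, but they also destroy the correlation between the senders. That is why \eqref{eq:fqsw} contains the local entropies. We decouple by shuffling instead. That a shuffle decouples is the idea of the convex split lemma \cite{ADJ}, and separate parties can implement it given a common key and a shared catalyst \cite{AHJ,BM}. Our main shuffle uses neither. The source serves as its own catalyst. Each sender transmits the part of its system on which the symmetric group acts, so that what it keeps is invariant under all shuffles and no key is needed.

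A shuffle does not hide the empirical distribution of the blocks. The remaining leak is small, but it is fatal under a block error criterion, and most of our work goes into removing it. We add dummy items whose composition fluctuates widely and smoothly. Hiding inputs among random messages is standard in the shuffle model of differential privacy \cite{BBGN}, and adding copies before a shuffle is the blurring of Lami \cite{Lami}. We need two further things: a gain that is quadratic in the number of dummies (Lemma~\ref{lem:mask}), and a way to make entangled dummies out of the source itself (Lemma~\ref{lem:real}). The expansion \eqref{eq:fock} is a quantum version of one used by Han and Niles-Weed \cite{HNW} for permutation mixtures.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:van} treats simulation with entanglement of vanishing rate, and Section~\ref{sec:un} treats unassisted simulation. Section~\ref{sec:conclusion} lists open problems. The appendices contain the standard facts that we use and the proofs of the technical lemmas.

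\section{Notation}\label{sec:notation}

Systems are finite dimensional, logarithms are binary, and $h$ is the binary entropy. We put $d=|A|$. The depolarizing channel $\cD_q$ replaces its input by the maximally mixed state with probability $q$. In our achievability proofs every system is either a \emph{reference} or \emph{data}, and $I(\xi)$ denotes the mutual information between all references and all data in the state $\xi$.

For a state $\tau$ and an operator $X$ on the support of $\tau$, let
\[
\|X\|_\tau=\|\tau^{-1/4}X\tau^{-1/4}\|_2 .
\]
This is a Hilbert space norm, and it is multiplicative under tensor products. The state $\tau$ has norm one, and $X$ is orthogonal to $\tau$ exactly when $\Tr X=0$. Further properties are listed in Fact~\ref{fact:norm}.

\begin{definition}
The sandwiched R\'enyi mutual information of order two of a state $\omega_{RA}$ is
\[
I_2(A;R)=\log\|\omega\|^2_{\omega_R\otimes\omega_A}.
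\]
\end{definition}
It is additive, and it equals $2\log\rank\omega_A$ if $\omega$ is pure.

\begin{definition}
For an operator on references and $m$ copies of a data system $C$, the \emph{shuffle} $\cS_m$ averages over all permutations of the copies of $C$. It does not touch the references. We write $\xi*\xi'$ for the shuffle of all copies of $C$ in $\xi\otimes\xi'$, and $\xi^{*m}$ for the $m$-fold product.
\end{definition}
The product $*$ is associative. If $\xi'$ is a state, then $\xi\mapsto\xi*\xi'$ is a channel.

\section{Cost region for MAC simulation with vanishing entanglement}\label{sec:van}

\subsection{Task}

\begin{definition}[MAC simulation with fixed input]\label{def:task}
Let $\cN_{AB\to Y}$ be a channel and $\psi_{RAB}$ a pure state. Sender $i$ holds $A_i$, and the receiver holds side information $B$, which may be trivial. An $(n,\vec Q,E,\eps)$ code has the following parts:
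\begin{itemize}
\item a state $L^{-1/2}\sum_{l=1}^L\ket{l}^{\otimes N}$ shared by the senders, with $\log L\le nE$;
\item for each $i$, a channel from $A_i^n$ and the $i$th share to a quantum message $M_i$, with $\log|M_i|\le nQ_i$;
\item a decoder from $M_1\cdots M_NB^n$ to $Y^n$.
\end{itemize}
The final state on $R^nY^n$ must be within trace norm $\eps$ of $\cN(\psi)^{\otimes n}$. Let $\cR_E$ be the closure of the set of $\vec Q$ for which codes exist with $\eps\to0$ as $n\to\infty$. Put
\[
\Run=\cR_0,\qquad \Rvan=\bigcap_{E>0}\cR_E .
\]
Define $\Rea$ in the same way, with an arbitrary state shared by the senders and the receiver.
\end{definition}
Clearly $\Run\subseteq\Rvan\subseteq\Rea$. The \emph{identity MAC} has $Y=AB$.

\begin{theorem}\label{thm:van}
\begin{enumerate}
\item[(i)] For every MAC and every input, $\vec Q\in\Rvan$ if
\[
Q_i\ge\tfrac12I(A;R)\quad\text{for all }i .
\]
For trivial $B$ the right side is $H(A)$.
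\item[(ii)] Consider the identity MAC with $N=2$ and trivial $B$. Let $\psi_A$ tend to a pure state whose two marginals have full rank. Then the least sum rate in $\Rvan$, and also in $\Rea$, is $(2+o(1))H(A)$.
\end{enumerate}
\end{theorem}
Lemma~\ref{lem:van} gives achievability and Lemma~\ref{lem:pure} gives the converse.

\begin{remark}
For the identity MAC, a single sender holding all of $A$ needs rate $\frac12I(A;R|B)=\frac12I(A;R)$. So the least sum rate in $\Rvan$ always lies between one and $N$ times the centralized cost. Suppose instead that $B$ is trivial and $\cN$ factors through local channels $A_i\to U_i$, as in \cite{NSB}. Absorbing their environments into $R$ shows that $Q_i\ge H(U_1\cdots U_N)$ suffices.
\end{remark}

\begin{remark}
Suppose that messages are classical and that each sender shares entanglement with the receiver. By teleportation and superdense coding, all our bounds then hold with the rates doubled.
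\end{remark}

\subsection{Achievability}

A \emph{decoupling code} for a state $\omega_{RA}$ consists of one isometry per sender. It maps $A_i^n$ and the sender's share of the entanglement to a message $M_i$ and a kept system $F_i$. We require that the state of $R^nF_1\cdots F_N$ be within trace norm $o(1)$ of a product of $\omega_R^{\otimes n}$ with some state. By Fact~\ref{fact:uhlmann}, a decoupling code for $\psi_{RA}$ lets the receiver recover $A^nB^n$ and then apply $\cN$. So it suffices to build decoupling codes.

The first tool lets the senders shuffle without a common key.

\begin{lemma}\label{lem:schur}
For every system $C$ there is an isometry $C^m\to MF$ with $\log|M|\le\frac m2\log(2m)$ whose induced channel $C^m\to F$ is invariant under permutations of the inputs. If every sender applies it to its share of $m$ data systems, the kept state is unchanged by a preceding application of $\cS_m$.
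\end{lemma}
\begin{IEEEproof}
Write $C^m=\bigoplus_\lambda V_\lambda\otimes W_\lambda$, where the $V_\lambda$ are inequivalent irreducible representations of the symmetric group. Embed this space into $M\otimes F$, where $M=\bigoplus_\lambda V_\lambda$ and $F=\bigoplus_\lambda W_\lambda$. Permutations act on $M$ only, which gives both invariance statements. There are at most $2^m$ values of $\lambda$, and $\sum_\lambda|V_\lambda|^2\le m!$. Hence $|M|\le\sqrt{2^mm!}$.
\end{IEEEproof}

The second tool hides what a shuffle leaves visible.

\begin{definition}[Masks]
A \emph{mask} on a system $C$ is a finite set $\cE$ with two states $\sigma_e^\pm$ on $C$ for each $e\in\cE$. For $t\ge2$, put $w(s)=\frac2t\sin^2(\pi s/t)$ for $0\le s\le t$, and $w(s)=0$ otherwise. The \emph{pool} of the mask is $P=\bigotimes_eP_e$, where
\begin{equation}\label{eq:pool}
P_e=\sum_sw(s)\,(\sigma_e^+)^{\otimes s}\otimes(\sigma_e^-)^{\otimes(t-s)} .
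\end{equation}
If $C=C_1\cdots C_N$, the mask is \emph{local} when all $\sigma_e^\pm$ are pure product states and each pair differs in at most one factor.
\end{definition}
The senders can prepare the pool of a local mask. For each $e$, the sender at the differing factor draws $s$ and transmits the register that purifies this choice. This costs $|\cE|\log(t+1)$ qubits in total.

\begin{lemma}\label{lem:span}
Let $|C|=D$. There is a local mask with $|\cE|\le ND^2$ such that every traceless $Z$ on $C$ equals $\sum_ec_e(\sigma_e^+-\sigma_e^-)$ with $\sum_e|c_e|\le N4^ND^2\|Z\|_1$.
\end{lemma}

\begin{lemma}\label{lem:mask}
Let $\Omega$ be a state on $RC$ with marginals $\rho$ and $\sigma$. Suppose that a mask satisfies $\sigma_e^\pm\le\Gamma\sigma$ and
\begin{equation}\label{eq:decomp}
\Omega=\rho\otimes\sigma+\sum_eW_e\otimes(\sigma_e^+-\sigma_e^-)+\Theta ,
\end{equation}
where $\sum_e\|W_e\|_\rho\le\Gamma$ and $\|\Theta\|^2_{\rho\otimes\sigma}\le\zeta$. Then
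\[
I(\Omega^{*T}*P)\le4\zeta(1+\ln T)+320\,\Gamma^3\,T/t^2 .
\]
\end{lemma}
Both lemmas are proved in Appendix~\ref{app:mask}. The factor $t^{-2}$ is the essential point: it lets a pool much smaller than $T$ hide $T$ items.

\begin{lemma}\label{lem:van}
For every $\omega_{RA}$ and $\eta>0$ there are decoupling codes with $Q_i\le\frac12I(A;R)+8\eta$ and $E\le5\eta$.
\end{lemma}
\begin{IEEEproof}
Let $\rho,\sigma$ be the marginals of $\omega$, and put $I=I(A;R)$.

\emph{Step 1: making the leak small.} A \emph{block} consists of $k$ copies. Put $m=\lceil2^{k(I+2\eta)}\rceil$. By Fact~\ref{fact:aep} there are states $\tilde\omega\le2^{k(I+\eta)}(\rho\otimes\sigma)^{\otimes k}$ within $o(1)$ of $\omega^{\otimes k}$ as $k\to\infty$. The operator $\tilde\omega-\tilde\omega_R\otimes\sigma^{\otimes k}$ is the orthogonal projection of $\tilde\omega$ onto the operators whose partial trace over the data vanishes. Its squared norm is therefore at most $2^{k(I+\eta)}$. By \eqref{eq:split}, for all $u\ge m/k$ the state $\omega^{\otimes k}*(\sigma^{\otimes k})^{*u}$ is within $o(1)+\sqrt{k2^{-k\eta}}$ of a product state. By Fact~\ref{fact:cont} its mutual information is $o(k)$, uniformly in $u$.

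The chain rule \eqref{eq:chain} bounds $I((\omega^{\otimes k})^{*m})$ by a sum of $m$ terms. All but $\lceil m/k\rceil$ of them are of the kind just treated, and the rest are at most $2k\log|R|$ each. The sum is thus $o(km)$. Fix $k$ so large that it is at most $\eta km$ and that $\frac12\log(2m)\le k(I/2+2\eta)$.

The senders split the source into groups of $m$ blocks and apply Lemma~\ref{lem:schur} to each group. We call the kept part of a group, with its references, an \emph{item}. Each sender then applies $\cD_q$ to its share of each item. Here $q>0$ is so small that this costs at most $\eta$ qubits per item (Lemma~\ref{lem:noise}). Up to a vanishing error, we now have $T$ independent items in a fixed state $\Omega$ with $I(\Omega)\le\eta km$. Let $\bar\rho,\bar\sigma$ be its marginals. The data marginal $\bar\sigma$ has full rank.

\emph{Step 2: masking.} Take the local mask of Lemma~\ref{lem:span} on the data system of an item. The hypotheses of Lemma~\ref{lem:mask} hold with $\Theta=0$ and a constant $\Gamma$. The senders prepare its pool with $t=\lceil T^{2/3}\rceil$. They then hold $\xi=\Omega^{\otimes T}\otimes P$, which has $T'=T+t|\cE|$ data systems, and $I(\cS_{T'}\xi)\to0$ as $T\to\infty$.

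\emph{Step 3: a short key.} Put $\tau=\bar\rho^{\otimes T}\otimes\bar\sigma^{\otimes T'}$, which is invariant under permutations of the data. We have $P\le\Gamma^{t|\cE|}\bar\sigma^{\otimes t|\cE|}$ and $t=o(T)$. By Fact~\ref{fact:aep} there is therefore a state $\tilde\xi\le2^{3\eta kmT}\tau$ within $o(1)$ of $\xi$. Let $g_1,\dots,g_L$ be independent uniform permutations of the data, with $L=\lceil2^{4\eta kmT}\rceil$. Then
\[
\mathbb E\Big\|\frac1L\sum_lg_l\tilde\xi g_l^\dagger-\cS_{T'}\tilde\xi\Big\|_\tau^2\le\frac{\|\tilde\xi\|_\tau^2}{L}\to0 .
\]
So for some choice of the permutations, $\frac1L\sum_lg_l\xi g_l^\dagger$ is within $o(1)$ of $\cS_{T'}\xi$ in trace norm. Each sender applies $g_l$, controlled by its share of the entangled state, and transmits that share. The kept state is $\frac1L\sum_lg_l\xi g_l^\dagger$, which is asymptotically decoupled.

Fewer than $km$ copies are left over, and they are sent in full. The rates are at most $I/2+2\eta+\eta+4\eta+o(1)$.
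\end{IEEEproof}

\subsection{Converse}

Consider a code for the identity MAC with trivial $B$ and arbitrary shared entanglement. Let $G$ be the receiver's share, and let $M_{-i}$ denote all messages other than $M_i$. Let $R'$ be any subsystem of $R$. Data processing and Fact~\ref{fact:cont} give $I(R'^n;M_1\cdots M_NG)\ge nI(R';A)-o(n)$. Removing $M_i$ lowers this by at most $2nQ_i$. Hence
\begin{equation}\label{eq:cut}
2Q_i\ge I(R';A)-\tfrac1nI(R'^n;M_{-i}G)-o(1).
\end{equation}
The usual cut-set argument replaces $M_{-i}$ by the other senders' whole inputs. We use instead that their messages are short.

\begin{lemma}\label{lem:pure}
Let $N=2$, and let $1-\eps$ be the largest eigenvalue of $\psi_A$. Suppose that all eigenvalues of $\psi_{A_1}$ and $\psi_{A_2}$ are at least $\mu>0$. Put $c=17d/\mu^2$. Then every $\vec Q\in\Rea$ satisfies
\[
Q_1\ge H(A)-c\sqrt{\eps Q_2},\qquad Q_2\ge H(A)-c\sqrt{\eps Q_1}.
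\]
\end{lemma}
\begin{IEEEproof}
We first show that every channel $\cF:A_2\to U$ satisfies
\begin{equation}\label{eq:sdpi}
I(U;R)\le c\sqrt{\eps\delta},\qquad\text{where }\delta=I(U;RA_1).
\end{equation}
Put $\sigma=\psi_{A_2}$ and $\tau=\cF(\sigma)$, and let $Z$ be Hermitian and traceless on $A_2$. From $\pm Z\le\mu^{-1}\|Z\|_\infty\sigma$ we get
\[
\|\tau^{-1/2}\cF(Z)\tau^{-1/2}\|_\infty\le\mu^{-1}\|Z\|_\infty .
\]
Since $RA_1$ purifies $A_2$, we can write $Z=\Tr_{RA_1}Z'\psi$ with $Z'$ acting on $RA_1$ and $\|Z'\|_\infty\le\mu^{-1}\|Z\|_\infty$. As $\Tr Z'\psi=0$,
\[
\cF(Z)=\Tr_{RA_1}Z'\big(\cF(\psi)-\psi_{RA_1}\otimes\tau\big).
\]
Pinsker's inequality gives $\|\cF(Z)\|_1\le\mu^{-1}\|Z\|_\infty\sqrt{2\delta}$. Multiplying the two bounds yields $\|\cF(Z)\|_\tau^2\le\mu^{-2}\|Z\|_\infty^2\sqrt{2\delta}$. For traceless $Z$ that is not Hermitian, the same holds with an extra factor two.

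Let $\ket\psi=\sum_x\sqrt{\lambda_x}\ket x_R\ket{\phi_x}_A$ be a Schmidt decomposition with $\lambda_1=1-\eps$. Put $Z_{xy}=\Tr_{A_1}\op{\phi_x}{\phi_y}$ for $x\ne y$, and $Z_{xx}=\Tr_{A_1}\op{\phi_x}{\phi_x}-\sigma$. These operators are traceless, with $\|Z_{xy}\|_\infty\le1$ and $\|Z_{11}\|_\infty\le\eps$. By Fact~\ref{fact:norm}(d),
\begin{align*}
I(U;R)&\le2\sum_{x,y}\sqrt{\lambda_x\lambda_y}\,\|\cF(Z_{xy})\|_\tau^2\\
&\le4\mu^{-2}\sqrt{2\delta}\,(\eps^2+2d\sqrt\eps).
\end{align*}
This proves \eqref{eq:sdpi}.

Now take a code, and put $U=M_2G$ and $U_l=UR^{<l}A_1^{<l}$. Each $U_l$ is obtained from the $l$th copy of $A_2$ by a channel. Since the copies are independent,
\begin{gather*}
I(U;R^n)\le\sum_lI(U_l;R_l),\\
\sum_lI(U_l;R_lA_{1,l})=I(U;R^nA_1^n)\le2nQ_2 .
\end{gather*}
By \eqref{eq:sdpi} and concavity, $I(U;R^n)\le nc\sqrt{2\eps Q_2}$. Insert this into \eqref{eq:cut} with $R'=R$. The second inequality follows by symmetry.
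\end{IEEEproof}

If $Q_1+Q_2\le2H(A)$, the lemma gives
\[
Q_1+Q_2\ge2H(A)-2c\sqrt{2\eps H(A)} .
\]
Since $H(A)\ge\eps\log(1/\eps)$, the last term is $o(H(A))$ as $\eps\to0$. This completes the proof of Theorem~\ref{thm:van}.

\section{Unassisted MAC simulation}\label{sec:un}

\subsection{Cost Region}

\begin{theorem}\label{thm:un}
\begin{enumerate}
\item[(i)] For every MAC and every input, $\vec Q\in\Run$ if
\[
Q_i\ge\tfrac12I_2(A;R)\quad\text{for all }i .
\]
For trivial $B$ the right side is $\log\rank\psi_A$.
\item[(ii)] For every $N\ge2$ there is a sequence of inputs to the identity MAC for which the least sum rate in each of $\Run$, $\Rvan$ and $\Rea$ is $(N+o(1))H(A)$, while $H(A_i)/H(A)\to\infty$.
\end{enumerate}
\end{theorem}
Part (i) follows from Lemma~\ref{lem:un}, and part (ii) from Lemma~\ref{lem:ghz}.

\subsection{Achievability}

Without a key, the second shuffle must also be made by Lemma~\ref{lem:schur}. It then costs about $\frac12\log T$ qubits per item, so $T$ must be subexponential in the length of an item. Product dummies are too far from the real items for so small a $T$. We therefore make dummies by altering a few blocks of real items. Such dummies are still correlated with their own references. The next lemma, proved in Appendix~\ref{app:real}, shows that this does no harm.

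\begin{lemma}\label{lem:real}
In the setting of Lemma~\ref{lem:mask}, suppose that $\sigma_e^\pm$ is the data marginal of a state $\Omega_e^\pm$ on $RC$ with reference marginal $\rho$. Let $\hat P$ be the pool \eqref{eq:pool} formed from the $\Omega_e^\pm$. Assume that $\Gamma\ge2$, that $|\cE|\le\Gamma$, and that for some state $\pi$,
\[
\|\Omega\|^2_{\rho\otimes\sigma}\le\Gamma,\quad\|\Omega_e^\pm\|^2_{\rho\otimes\sigma}\le\Gamma,\quad\Omega\ge\Gamma^{-1}\rho\otimes\pi .
\]
Let these data vary with $T$ so that $\Gamma=T^{o(1)}$, and take $t=\lceil T^{2/3}\rceil$. Then
\[
\big\|\Omega^{*T}*\hat P-\rho^{\otimes t|\cE|}\otimes(\Omega^{*T}*P)\big\|_1\to0 .
\]
\end{lemma}

\begin{lemma}\label{lem:un}
For every $\omega_{RA}$ there are decoupling codes with $E=0$ and $Q_i\le\frac12I_2(A;R)+o(1)$.
\end{lemma}
\begin{IEEEproof}
Put $\kappa=2^{I_2(A;R)}$, and restrict $R$ to the support of $\omega_R$. For $k\ge4$ define
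\[
p=k^{-N},\qquad j=\lceil18\kappa^k/p^2\rceil,\qquad m=kj .
\]
Given a large $n$, let $k$ be the largest integer with $mk^{1/4}\le\log n$. When $k$ increases by one, $m$ grows by a bounded factor. So $k\to\infty$, and $\log n$ is of order $mk^{1/4}$. Implied constants depend only on $\omega$ and $N$.

\emph{Step 1: blocks.} A block consists of $k$ copies. Each sender applies $\cD_{1/k}$ to its share of each block. Let $\beta$ be the resulting state of a block, with marginals $\rho_k$ and $\sigma_k$. Then $\|\beta\|^2_{\rho_k\otimes\sigma_k}\le\kappa^k$ by Fact~\ref{fact:norm}(b). All senders replace their shares at once with probability $p$. So
\[
\beta=p\,\rho_k\otimes\pi_k+(1-p)\beta',
\]
where $\pi_k$ is maximally mixed and $\beta'$ is a state with reference marginal $\rho_k$. Take a singular value decomposition
\[
\beta=\rho_k\otimes\sigma_k+\sum_\alpha\theta_\alpha X_\alpha\otimes Y_\alpha .
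\]
The $X_\alpha$ and the $Y_\alpha$ are traceless Hermitian operators, orthonormal for $\|\cdot\|_{\rho_k}$ and $\|\cdot\|_{\sigma_k}$ respectively. We have $\sum_\alpha\theta_\alpha^2\le\kappa^k$.

We claim that $\theta_\alpha^2\le1-p$. The $\theta_\alpha$ are the correlation coefficients studied in \cite{Beigi}. Put $\cT(X)=\Tr_R[\rho_k^{-1/2}X\rho_k^{-1/2}\beta']$, so that $\theta_\alpha Y_\alpha=(1-p)\cT(X_\alpha)$. The map $\cT$ is a channel preceded by the transpose in an eigenbasis of $\rho_k$, and this transpose preserves $\|\cdot\|_{\rho_k}$. Also $\cT(\rho_k)\le\sigma_k/(1-p)$. Fact~\ref{fact:norm}(b,c) gives $\|\cT(X_\alpha)\|_{\sigma_k}^2\le1/(1-p)$, which proves the claim.

\emph{Step 2: items.} An item consists of $m$ blocks. Put $\Omega=\cS_m(\beta^{\otimes m})$, with marginals $\rho=\rho_k^{\otimes m}$ and $\sigma=\sigma_k^{\otimes m}$. Let $\nu$ be a multiset of indices $\alpha$ with $|\nu|\le m$. Let $n_\nu$ be the number of ways to place it in $m$ positions. Let $X_\nu$ be $n_\nu^{-1/2}$ times the sum of the corresponding tensor products of the $X_\alpha$, with $\rho_k$ in the empty positions. Define $Y_\nu$ likewise, and put $\theta^\nu=\prod_{\alpha\in\nu}\theta_\alpha$. Both families are orthonormal, and
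\begin{equation}\label{eq:fock}
\Omega=\sum_{|\nu|\le m}\theta^\nu X_\nu\otimes Y_\nu .
\end{equation}Take $z=1+p/2$, so that $z\theta_\alpha^2\le1-p/2$. Then
\begin{equation}\label{eq:gen}
\sum_\nu z^{|\nu|}\theta^{2\nu}\le\prod_\alpha\frac1{1-z\theta_\alpha^2}\le e^{3\kappa^k/p}\le e^{jp/6}.
\end{equation}
In particular $\|\Omega\|^2_{\rho\otimes\sigma}\le e^j$, and this bound holds for any number of blocks in place of $m$. Let $\Theta$ be the part of \eqref{eq:fock} with $|\nu|>j$. Since $z\ge e^{p/3}$ and $jp\ge\sqrt j$, \eqref{eq:gen} gives
\[
\|\Theta\|^2_{\rho\otimes\sigma}\le e^{-jp/6}\le\zeta:=e^{-\sqrt j/6}.
\]

\emph{Step 3: the mask.} Let $\{\tau_e^\pm\}$ be the local mask of Lemma~\ref{lem:span} on $j$ blocks, so that $D=d^{kj}$. Define
\[
\Omega_e^\pm=\cS_m\big(\rho_k^{\otimes j}\otimes\tau_e^\pm\otimes\beta^{\otimes(m-j)}\big).
\]
Its data marginal is $\sigma_e^\pm=\cS_m(\tau_e^\pm\otimes\sigma_k^{\otimes(m-j)})$.

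For $1\le|\nu|\le j$ we can write $Y_\nu=\cS_m(Z_\nu\otimes\sigma_k^{\otimes(m-j)})$. Here $Z_\nu$ is a traceless operator on $j$ blocks with $\|Z_\nu\|_1\le\sqrt{n_\nu}\le m^{j/2}$. There are at most $D^2$ such $\nu$. Expanding each $Z_\nu$ by Lemma~\ref{lem:span} puts $\Omega$ in the form \eqref{eq:decomp}, with
\[
\sum_e\|W_e\|_\rho\le N4^ND^4m^{j/2}.
\]
Next, $\tau_e^\pm\le(d^k/p)^j\sigma_k^{\otimes j}$. Hence $\sigma_e^\pm\le(d^k/p)^j\sigma$. Shuffling the last $m-j$ blocks first and using \eqref{eq:gen}, we also get $\|\Omega_e^\pm\|^2_{\rho\otimes\sigma}\le(d^k/p)^je^j$. Finally, $\Omega\ge p^m\rho\otimes\pi_k^{\otimes m}$.

Since $\log m=O(k)$ and $jk=m$, all the bounds required in Lemmas~\ref{lem:mask} and~\ref{lem:real} hold with
\[
\Gamma=2^{O(m\log k)}=n^{o(1)} .
\]

\emph{Step 4: the code.} Let $t=\lceil T^{2/3}\rceil$ and $T'=T+t|\cE|$, and choose the largest $T$ with $kmT'\le n$. Then $T=n^{1-o(1)}$. Only $o(n)$ copies are left over, and they are sent in full. On the other copies the senders act as follows.
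\begin{enumerate}
\item They apply the noise of Step 1 to all blocks.
\item For each $e$ they take $t$ items and transmit the first $j$ blocks of each. They replace these blocks by the states $\tau_e^\pm$, drawn as in \eqref{eq:pool}.
\item They apply Lemma~\ref{lem:schur} to the $m$ blocks of every item.
\item They apply Lemma~\ref{lem:schur} to the kept parts of all $T'$ items.
\end{enumerate}
By the invariance in Lemma~\ref{lem:schur}, the kept state is, up to a vanishing error from Lemma~\ref{lem:noise}, the image of $\Omega^{*T}*\hat P$ under a channel on the data. By Lemma~\ref{lem:real} we may replace this state by $\rho^{\otimes t|\cE|}\otimes(\Omega^{*T}*P)$. Now $\log T=O(j^2)$, so $\zeta\log T\to0$. Also $\Gamma^3T/t^2\to0$. Lemma~\ref{lem:mask} and Pinsker's inequality show that the kept state is asymptotically decoupled.

It remains to count qubits per copy. The first operation costs $O(1/k)$ by Lemma~\ref{lem:noise}. The second costs $o(1)$, because $t|\cE|=o(T)$. The third costs
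\[
\frac{\log(2m)}{2k}=\frac12\log\kappa+O\Big(\frac{\log k}k\Big).
\]
The fourth costs $\log(2T')/(2km)=O(k^{-3/4})$.
\end{IEEEproof}

\subsection{Converse}

\begin{lemma}\label{lem:ghz}
For integers $L,D\ge2$ let $R=JJ'X$, and let $\ket\psi$ be proportional to
\[
\sum_{l=1}^L\ \sum_{x\in\{1,\dots,D\}^L}\ket l_J\ket l_{J'}\ket{x_l}_X\ket x_{A_1}\cdots\ket x_{A_N}.
\]
Then $H(A_i)=L\log D$ and $\rank\psi_A\le LD$. Every $\vec Q\in\Rea$ for the identity MAC satisfies
\[
\sum_iQ_i\ge\frac{NL}{L+N-1}\log D .
\]
\end{lemma}
\begin{IEEEproof}
The senders hold $L$ GHZ states, one of which, chosen at random, is dephased. The first two claims are immediate. Take $R'=JX$. Then $J$ is classical, and $I(R';A)\ge I(X;A|J)=2\log D$.

The state of $R'^nM_{-i}G$ does not depend on the action of sender $i$. We may therefore measure $A_i^n$ in the standard basis. The outcome $Z$ consists of $Ln$ independent uniform symbols $Z_s$, and it is independent of $J^n$ and $G$. The other senders' inputs are copies of $Z$, and $X^n$ consists of the symbols selected by $J^n$. Put $U=M_{-i}G$. Each symbol is selected with probability $1/L$, so the chain rule gives
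\begin{align*}
I(R'^n;U)&=I(X^n;U|J^n)\le\frac1L\sum_sI(Z_s;UZ_{<s})\\
&=\frac1LI(Z;U)\le\frac{2n}L\sum_{i'\ne i}Q_{i'} .
\end{align*}
By \eqref{eq:cut}, $Q_i+\frac1L\sum_{i'\ne i}Q_{i'}\ge\log D$. Summing over $i$ finishes the proof.
\end{IEEEproof}

In this example $\log D\le H(A)\le\log\rank\psi_A\le\log(LD)$. Taking $D=2^L$ and $L\to\infty$ proves Theorem~\ref{thm:un}(ii).

\subsection{Nearly Pure Inputs and Mutual Independence}

The rank is discontinuous, but a little added noise makes the bound robust. In this subsection $B$ is trivial.

\begin{corollary}\label{cor:robust}
Let $\eps$ be the weight of $\psi_A$ outside its $r$ largest eigenvalues, and let $0<q\le1/4$. Then $\vec Q\in\Run$ if, for all $i$,
\[
Q_i\ge\tfrac12\log\big(r^2+2d^2q^{-N}\sqrt\eps\big)+h(2q)+4q\log d .
\]
In particular, for fixed $d$ and $N$ the rate $\log r+O(\eps^{1/(2N+2)}\log(1/\eps))$ suffices.
\end{corollary}
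\begin{IEEEproof}
Each sender applies $\cD_q$ to each copy, at the cost given in Lemma~\ref{lem:noise}. Let $\cD$ be the product of these $N$ channels, and put $\sigma=\cD(\psi_A)\ge q^N/d$. We apply Lemma~\ref{lem:un} to $\cD(\psi)$. In terms of the eigenvalues $\lambda_x$ and eigenvectors $\phi_x$ of $\psi_A$, this state has
\[
2^{I_2(A;R)}=\sum_{x,y}\sqrt{\lambda_x\lambda_y}\,\big\|\cD(\op{\phi_x}{\phi_y})\big\|_\sigma^2 .
\]
By Fact~\ref{fact:norm}(b), each term is at most one. Each term is also at most $\sqrt{\lambda_x\lambda_y}\,dq^{-N}$. Use the first bound for $x,y\le r$. Over all other pairs, the numbers $\sqrt{\lambda_x\lambda_y}$ sum to at most $2d\sqrt\eps$. For the last statement take $q=\eps^{1/(2N+2)}$.
\end{IEEEproof}

For $N=2$, the mutual independence $I_{\mathrm{ind}}(\psi_A)$ of \cite{HOW} is the supremum of $\liminf_n\frac1{2n}I(F_1;F_2)$. The supremum runs over sequences of local channels $A_i^n\to F_i$ whose joint output is asymptotically decoupled from $R^n$ in trace norm.

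\begin{corollary}\label{cor:ind}
Let $\psi_A$ tend to a pure state $\phi$ on $A_1A_2$. Then the least sum rate in $\Run$ tends to zero, and $I_{\mathrm{ind}}(\psi_A)\to H(A_1)_\phi$. So every entangled pure state has an open neighborhood on which \eqref{eq:fqsw} is not optimal and $I_{\mathrm{ind}}>0$.
\end{corollary}
\begin{IEEEproof}
The first claim is Corollary~\ref{cor:robust} with $r=1$. Its codes are decoupling codes with isometric encoders. Therefore
\[
I(F_1;F_2)\ge nI(A_1;A_2)-2n(Q_1+Q_2).
\]
Data processing gives the matching bound $I_{\mathrm{ind}}\le\frac12I(A_1;A_2)$.
\end{IEEEproof}

It was also suggested in \cite{HOW} that mutual independence can be seen on a single copy. This fails too. Suppose that $\psi_A$ has full rank and that local channels on finitely many copies decouple exactly. Then their product is a constant channel, so its output is a product state.

\section{Conclusion}\label{sec:conclusion}

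The cost of simulating a quantum MAC is bounded by the joint entropy of its inputs, once per sender. In general no smaller multiple suffices, and for nearly pure two-sender inputs with full-rank marginals this is the first-order optimum.

The main open question is whether $\Run=\Rvan$. Step 1 of Lemma~\ref{lem:van} uses no entanglement and already makes the leak per copy arbitrarily small. Our unassisted method for removing the rest is sensitive to rare blocks, which is why $I_2$ appears. A second problem is the full region at intermediate noise, where shuffling can be combined with the codes behind \eqref{eq:fqsw}. Finally, our block lengths are very large. It would be useful to know whether short or efficient codes can approach the same rates.

\appendices

\section{Standard facts and convex splitting}

\begin{fact}\label{fact:norm}
The norm $\|\cdot\|_\tau$ has the following properties.
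\begin{enumerate}
\item[(a)] $\|X\|_1\le\|X\|_\tau$.
\item[(b)] $\|\cF(X)\|_{\cF(\tau)}\le\|X\|_\tau$ for every channel $\cF$ \cite{Petz}.
\item[(c)] If $\tau'\le\gamma\tau$ for states $\tau,\tau'$, then $\|X\|_\tau^2\le\gamma\|X\|_{\tau'}^2$. In particular $\|\tau'\|^2_\tau\le\gamma$.
\item[(d)] For a state $\omega_{RC}$ with marginal $\rho$ on $R$, and any state $\sigma$ whose support contains that of $\omega_C$,
\[
I(\omega)\le\log\|\omega\|^2_{\rho\otimes\sigma}\le2\|\omega-\rho\otimes\sigma\|^2_{\rho\otimes\sigma}.
\]
\end{enumerate}
\end{fact}
Part (a) is H\"older's inequality. Part (c) is (b) applied to the state $\gamma^{-1}\tau'\oplus(\tau-\gamma^{-1}\tau')$ and the operator $X\oplus0$. Part (d) is monotonicity of the sandwiched R\'enyi divergence in its order \cite{Tom}.

\begin{fact}[Equipartition \cite{Tom}]\label{fact:aep}
If $\gamma>D(\omega\|\tau)$, there are states $\tilde\omega_k\le2^{k\gamma}\tau^{\otimes k}$ with $\|\tilde\omega_k-\omega^{\otimes k}\|_1\to0$.
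\end{fact}

\begin{fact}[Pinsker's inequality and continuity \cite{Winter}]\label{fact:cont}
States satisfy $\|\omega-\tau\|_1\le\sqrt{2D(\omega\|\tau)}$. If two states on $RC$ have the same marginal on $R$ and are within trace norm $\eps$, then their mutual informations differ by at most $\eps\log|R|+2$.
\end{fact}

\begin{fact}[Uhlmann's theorem; see \cite{mother}]\label{fact:uhlmann}
Let $\omega_{RFM}$ be pure, with $\|\omega_{RF}-\psi_R\otimes\tau_F\|_1\le\eps$. Then a channel acting on $M$ produces any given purification of $\psi_R$ within trace norm $2\sqrt\eps$.
\end{fact}

\begin{lemma}\label{lem:noise}
Let $q\le1/4$, and consider $b$ systems of dimension at most $D$. The channel $\cD_q^{\otimes b}$ is within diamond norm $2e^{-qb/3}$ of a channel whose Stinespring environment has at most $b(h(2q)+4q\log D)$ qubits.
\end{lemma}
\begin{IEEEproof}
The channel applies a uniformly random Weyl unitary at each position with probability $q$. Condition on at most $2qb$ positions being chosen. By the Chernoff bound this fails with probability at most $e^{-qb/3}$. The conditioned channel is a mixture of at most $2^{bh(2q)}D^{4qb}$ unitaries.
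\end{IEEEproof}
Whenever a sender adds noise, it uses this approximation and transmits the environment.

The next lemma is a two-norm form of the convex split lemma \cite{ADJ}, together with a chain rule.

\begin{lemma}\label{lem:split}
If $\Tr_C\Theta=0$, then
\begin{equation}\label{eq:split}
\|\Theta*\sigma^{*u}\|^2_{\rho\otimes\sigma^{\otimes(u+1)}}=\frac{\|\Theta\|^2_{\rho\otimes\sigma}}{u+1}.
\end{equation}
If $\omega_1,\dots,\omega_T$ are states on $RC$ with data marginals $\sigma_1,\dots,\sigma_T$, and $P$ is a state on further copies of $C$, then
\begin{equation}\label{eq:chain}
I(\omega_1*\cdots*\omega_T*P)\le\sum_iI(\omega_i*\sigma_{i+1}*\cdots*\sigma_T*P).
\end{equation}
Dropping factors $\sigma_l$ on the right can only increase it.
\end{lemma}
\begin{IEEEproof}
The $u+1$ placements of $\Theta$ are orthogonal, which gives \eqref{eq:split}. Let $K$ denote the shuffled data. The references are independent, so the left side of \eqref{eq:chain} equals $\sum_iI(R_i;KR^{<i})$. The system $KR^{<i}$ arises from the data of the $i$th state on the right by appending $\omega_1,\dots,\omega_{i-1}$ and shuffling again. Data processing gives \eqref{eq:chain} and the last claim.
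\end{IEEEproof}

\section{Masks}\label{app:mask}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:span}]
On each $C_i$ take the $|C_i|^2$ pure states $\ket a$, $(\ket a+\ket b)/\sqrt2$ and $(\ket a+\mathrm i\ket b)/\sqrt2$, where $a<b$. Every matrix unit is a complex combination of these states with coefficients of total modulus at most $4$. Hence $Z$ is a combination of the $D^2$ product states $\tau_x$, with coefficients of total modulus at most $4^ND^2\|Z\|_1$. The coefficients sum to $\Tr Z=0$. So we may replace each $\tau_x$ by $\tau_x-\tau_{x_0}$ for a fixed $x_0$. Changing one factor at a time writes this difference as a sum of $N$ differences of the required kind.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:mask}]
Fix $e$, and put
\[
\Delta_e=\sigma_e^+-\sigma_e^-,\qquad\Sigma_s=(\sigma_e^+)^{*s}*(\sigma_e^-)^{*(t+1-s)} .
\]
Then
\begin{align*}
\Delta_e*P_e&=\sum_s\big(w(s-1)-w(s)\big)\Sigma_s,\\
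\tfrac12(\sigma_e^++\sigma_e^-)*P_e&=\sum_s\tfrac12\big(w(s-1)+w(s)\big)\Sigma_s .
\end{align*}
The second state is at most $\Gamma\,\sigma*P_e$. Apply Fact~\ref{fact:norm}(c), and then Fact~\ref{fact:norm}(b) for the channel $s\mapsto\Sigma_s$:
\begin{align*}
\|\Delta_e*P_e\|^2_{\sigma*P_e}&\le\Gamma\sum_s\frac{2(w(s-1)-w(s))^2}{w(s-1)+w(s)}\\
&\le4\Gamma\sum_s\big(\sqrt{w(s-1)}-\sqrt{w(s)}\big)^2\le\frac{80\Gamma}{t^2}.
\end{align*}
Terms with zero denominator are omitted. Shuffling with further states does not increase this norm.

Taking the partial trace of \eqref{eq:decomp} shows that $\Tr_C\Theta=0$. By \eqref{eq:split} and the triangle inequality, the norm of $(\Omega-\rho\otimes\sigma)*\sigma^{*u}*P$ relative to $\rho\otimes(\sigma^{*(u+1)}*P)$ is at most
\[
\sqrt{\zeta/(u+1)}+\Gamma\sqrt{80\Gamma}/t .
\]
Fact~\ref{fact:norm}(d) now gives
\[
I(\Omega*\sigma^{*u}*P)\le\frac{4\zeta}{u+1}+\frac{320\Gamma^3}{t^2}.
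\]
Sum over $u=0,\dots,T-1$ and use \eqref{eq:chain}.
\end{IEEEproof}

\section{Dummies made from the source}\label{app:real}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:real}]
We show that $\Omega^{*T}$ contains, up to a small error, many data systems that are independent of everything else. These then hide the references of the pool.

Put $p_0=1/(2\Gamma)$ and write $\Omega=p_0\,\rho\otimes\pi+(1-p_0)\Omega'$. The state $\Omega'$ has reference marginal $\rho$, and $\Omega/2\le\Omega'\le2\Omega$. Let $\sigma'$ be its data marginal. The norm is monotone on positive operators. Together with Fact~\ref{fact:norm}(c), this gives
\[
\|\Omega'\|^2_{\rho\otimes\sigma'}\le8\Gamma,\qquad\|\Omega_e^\pm\|^2_{\rho\otimes\sigma'}\le2\Gamma .
\]
Let $\Xi=\Omega'^{*T}$, with data systems $C_1,\dots,C_T$. By Lemma~\ref{lem:split} and Fact~\ref{fact:norm}(d),
\[
I(\Xi)\le16\Gamma(1+\ln T)=T^{o(1)} .
\]
Put $a_s=I(C_s;R^TC_{<s})_\Xi$. The data marginal of $\Xi$ is $\sigma'^{\otimes T}$, so the $a_s$ sum to $I(\Xi)$. They are nondecreasing, because $\Xi$ is invariant under permutations of the data. Hence $a_s\le I(\Xi)/v$ whenever $s\le T-v$.

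Write $\Xi_s$ for the marginal of $\Xi$ on $R^TC_1\cdots C_s$, and put $u=\lceil T^{5/6}\rceil$. For $p_0T/2\le v\le T/2$,
\begin{align}
D\big(\Xi_{T-v}\big\|\Xi_{T-v-u}\otimes\sigma'^{\otimes u}\big)&=\sum_{s=T-v-u+1}^{T-v}a_s\notag\\
&\le\frac{uI(\Xi)}v\le T^{-1/6+o(1)}.\label{eq:ideal}
\end{align}

Now $\Omega$ arises from $\Omega'$ by replacing the data with $\pi$ with probability $p_0$. Therefore
\[
\Omega^{*T}=\mathbb E_v\big[\Xi_{T-v}*\pi^{*v}\big],
\]
where $v$ is binomial with parameters $T$ and $p_0$. This $v$ lies in the range above with probability tending to one. By \eqref{eq:ideal} and Pinsker's inequality, there is a state $\Xi'$ with
\begin{equation}\label{eq:extract}
\|\Omega^{*T}-\Xi'*\sigma'^{*u}\|_1\to0 .
\end{equation}

Next, condition on the values of $s$ drawn in \eqref{eq:pool}. The pool $\hat P$ is then a product of $t|\cE|$ states $\Omega_e^\pm$. By Lemma~\ref{lem:split} and Fact~\ref{fact:norm}(d), its shuffle with $\sigma'^{*u}$ has mutual information at most
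\[
t|\cE|\cdot\frac{4\Gamma}{u+1}\le T^{-1/6+o(1)} .
\]
Apply Pinsker's inequality and average over the draws:
\[
\big\|\sigma'^{*u}*\hat P-\rho^{\otimes t|\cE|}\otimes(\sigma'^{*u}*P)\big\|_1\to0 .
\]
Shuffling both states with $\Xi'$ and using \eqref{eq:extract} twice proves the lemma.
\end{IEEEproof}

\end{document}
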